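# Resolving the Existence Problem at the Zero Lower Bound with Unbounded Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** New Keynesian models with a zero lower bound are routinely solved with Gaussian autoregressive shocks, although existence of an equilibrium is thought to require bounded shocks. We show that it does not. When the system at the bound is a source, as it is with enough wealth in the utility function, an equilibrium exists whatever the scale of the shocks. When it is a saddle, as in the standard model, mean reversion in the shocks supplies the missing discounting. An equilibrium then exists for small shocks if and only if one explicit moment of their lower tail is finite. Existence with small Gaussian shocks extends to general forward-looking models, but it fails with enough inflation indexation.

## 1. Introduction

An unsettled question in monetary economics is whether the New Keynesian model has an equilibrium when shocks recur and the zero lower bound (ZLB) binds occasionally. Ascari and Mavroeidis (2022) show that it may have none, in which case they call the model incoherent. They conclude that existence generally requires restrictions on the support of the shocks, and they count an active Taylor rule with unbounded shocks among the incoherent specifications. That specification is standard in applied work.

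Existence results are available, but they do not reach it. Some concern Markov chains with finitely many states, usually two (Eggertsson 2011; Armenter 2018; Nakata and Schmidt 2019; Ascari, Mavroeidis, and McClung 2023). Others assume perfect foresight (Holden 2023) or shocks without dynamics (Mendes 2011). For persistent, continuously distributed shocks, the evidence is numerical (Richter and Throckmorton 2015). Ascari, Mavroeidis, and McClung point out that these models have no general existence condition comparable to that of Blanchard and Kahn (1980).

We approach the question with an idea of Michaillat and Saez (2021). They trace the anomalies of the New Keynesian model to one fact: at the ZLB, the system formed by the Euler equation and Phillips curve is a saddle. They then put wealth in the utility function, which discounts the Euler equation and makes the system a source. Their ZLB episodes are deterministic, and they do not study existence under recurrent shocks.

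We use their idea twice. We first apply it directly, and find that an equilibrium exists for all regular Markov shocks, bounded or not, if and only if the system at the ZLB is a source.

We then apply it to the standard model, where preferences provide no discounting. An autoregressive shock drifts back to its mean. Once output and inflation are measured in units that grow with the depth of the shock, this drift discounts the system just as wealth in the utility function does. With the right units, the saddle behaves like a source.[^1]

The result is an exact criterion. Let $\Lambda>1$ be the factor by which the saddle amplifies expectations each period, and let $\rho$ be the persistence of the shock. When $\Lambda\rho>1$, an equilibrium exists for small shocks if and only if the lower tail of the innovations has a finite moment of order

$$a=\frac{\ln\Lambda}{\ln(1/\rho)}.$$

When $\Lambda\rho<1$, a finite mean is enough. Gaussian shocks therefore pass at any persistence below one. Shocks that fail the test rule out every equilibrium, including those with sunspots, however small their scale.

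Finally, we ask how far existence extends. With small Gaussian shocks, it holds in every locally determinate forward-looking model whose current variables are a Lipschitz function of expectations and shocks. It does not extend to all models with lags: with enough indexation, no equilibrium exists under any innovation that is unbounded below.

[^1]: Weighted norms are a standard tool in dynamic programming (Boyd 1990), and our weight solves a drift inequality of the kind used for Markov chains (Meyn and Tweedie 2009). The idea that stability is needed only on average also appears in Davig and Leeper (2007) and Borovička and Stachurski (2020). Here the regime is endogenous, and the weight must sit exactly at the critical growth rate.

## 2. Justification for Unbounded Shocks

Quantitative studies of the ZLB commonly specify Gaussian autoregressions (Adam and Billi 2007; Nakov 2008; Fernández-Villaverde et al. 2015). Estimates without the ZLB favor even fatter tails (Cúrdia, Del Negro, and Greenwald 2014). Computations replace these processes with finite grids. But a grid removes the tails, so it cannot reveal whether the model being approximated has a solution.

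Unbounded shocks also require a suitable notion of stability. The Euler equation does not allow output and inflation to stay bounded when the demand shock is unbounded, even without the ZLB. We therefore require only that their expected absolute values stay bounded.

## 3. New Keynesian Model with an Occasionally Binding ZLB

### 3.1. Assumptions

We use the model of Ascari, Mavroeidis, and McClung (2023). The output gap $x_t$, inflation $\pi_t$, and nominal interest rate $i_t$ are deviations from steady state, and satisfy

$$x_t=\alpha E_tx_{t+1}-\sigma(i_t-\nu E_t\pi_{t+1})+\varepsilon_t,\tag{1}$$

$$\pi_t=\beta E_t\pi_{t+1}+\kappa x_t,\tag{2}$$

$$i_t=\max(-\mu,\phi\pi_t).\tag{3}$$

The parameters satisfy $\alpha,\nu\in(0,1]$, $\beta\in(0,1)$, $\sigma,\kappa,\mu>0$, and $\phi>1$. The standard model has $\alpha=\nu=1$. Wealth in the utility function gives $\sigma=1$ and $\alpha=\nu=\beta/[\beta+u'(0)y^n]$, where $u'(0)$ is the marginal utility of wealth and $y^n$ is natural output (Michaillat and Saez 2021, appendix C of the arXiv version).

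Except in proposition 1, the demand shock is autoregressive:

$$\varepsilon_{t+1}=\rho\varepsilon_t+s\eta_{t+1}.\tag{4}$$

Here $\varepsilon_0$ is a given number, $\rho\in[0,1)$, and $s>0$ is the scale. The innovations are identically distributed, integrable, and nondegenerate, with mean zero. The innovation $\eta_{t+1}$ is independent of the information available at time $t$, which may include sunspots. We write $\eta^-=\max(-\eta,0)$ and $z_t=(x_t,\pi_t)'$. Inequalities and minima between vectors are componentwise.

**Definition 1.** An *equilibrium* is an adapted process that satisfies (1)–(3) almost surely at all $t\ge0$ and has $\sup_tE|z_t|<\infty$. It is *Markov* if $z_t$ is a time-invariant function of the exogenous state.

Our existence results deliver Markov equilibria. Our nonexistence results cover all equilibria.

### 3.2. Source and Saddle at the ZLB

Let $e=E_tz_{t+1}$. If the interest rate is written $i_t=\psi\pi_t+j$ with $\psi\ge0$, then (1) and (2) give $z_t=A_\psi e+b_\psi(\varepsilon_t-\sigma j)$, where

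$$A_\psi=\frac1{1+\sigma\kappa\psi}\begin{pmatrix}\alpha&\sigma(\nu-\beta\psi)\\ \kappa\alpha&\beta+\sigma\kappa\nu\end{pmatrix},\qquad b_\psi=\frac1{1+\sigma\kappa\psi}\begin{pmatrix}1\\ \kappa\end{pmatrix}.$$

The matrix $A_\phi$ governs normal times, and $A_0$ governs the ZLB. Since $A_0$ is positive, it has a dominant eigenvalue $\Lambda$ and a left eigenvector $w>0$ with $w'A_0=\Lambda w'$. The eigenvalues solve $(y-\alpha)(y-\beta)=\sigma\kappa\nu y$, and the smaller one lies in $(0,\beta)$.

**Definition 2.** The *source model* has $\Lambda<1$, or equivalently $(1-\alpha)(1-\beta)>\sigma\kappa\nu$. The *saddle model* has $\Lambda>1$, or equivalently the reverse strict inequality.

The standard model is a saddle model. The source condition is the discrete-time counterpart of Michaillat and Saez's lower bound on the marginal utility of wealth.

### 3.3. A Ceiling on Output and Inflation

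The ZLB can only raise the interest rate above what the Taylor rule prescribes. It does not follow that the solution without the ZLB is a ceiling, because $A_\phi$ may have a negative entry. We obtain a ceiling from a milder rule, with coefficient $\tau=\min(\phi,\nu/\beta)$. The next lemmas are proved in appendix A.

**Lemma 1.** *Given $e$ and $\varepsilon$, equations (1)–(3) have the unique solution*

$$F(e,\varepsilon)=\min\{A_0e+b_0(\varepsilon+\sigma\mu),\;A_\phi e+b_\phi\varepsilon\}.$$

*It satisfies*

$$F(e,\varepsilon)\le A_\psi e+b_\psi(\varepsilon+\sigma\mu)\quad\text{for all }\psi\in[0,\phi].\tag{5}$$

*The matrices $A_\phi$ and $A_\tau$ have spectral radius below one, and $A_\tau\ge0$.*

**Lemma 2.** *Under (4), every equilibrium satisfies $z_t\le U(\varepsilon_t)$, where*

$$U(\varepsilon)=\zeta\varepsilon+\omega,\qquad\zeta=(I-\rho A_\tau)^{-1}b_\tau>0,\qquad\omega=\sigma\mu(I-A_\tau)^{-1}b_\tau>0.$$

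*Without the ZLB, the solution is $z_t=\ell\varepsilon_t$, where $\ell=(I-\rho A_\phi)^{-1}b_\phi$ and $0<\ell\le\zeta$.*

## 4. Description and Resolution of the Existence Problem

### 4.1. Source Model

In the source model, a permanent stay at the ZLB yields finite output and inflation. No policy can be more expansionary, so this outcome bounds both variables from above. The bound on inflation caps the interest rate, and that cap bounds both variables from below. An equilibrium can then be found between the two bounds.

The argument does not need (4). Call a shock *regular* if it is a Borel function of a Markov process on a standard Borel space and meets two conditions. The transition probabilities all have densities with respect to one probability measure, and $\sup_tE|\varepsilon_t|<\infty$ from every initial state. All finite Markov chains are regular. So is (4), at any scale, when $\eta$ has a density.

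The following proposition gives the result (proof in appendix B):

**Proposition 1.** *If $\Lambda<1$, a Markov equilibrium exists for every regular shock. If $\Lambda\ge1$, no equilibrium exists under a constant shock $\varepsilon<-\sigma\mu$. Hence an equilibrium exists for all regular shocks if and only if the system at the ZLB is a source.*

Ascari, Mavroeidis, and McClung (2023) show that enough discounting restores existence when the shock has two states. Proposition 1 allows any number of states, as well as continuous and unbounded distributions.

### 4.2. Saddle Model with Large Shocks

In the saddle model, average inflation and the average interest rate move together, less than in the proportion $\phi$. Since $i_t\ge\phi\pi_t$, the average interest rate cannot be positive. Since also $i_t\ge-\mu$, the interest rate has little room to fluctuate, and only small shocks can be accommodated (proof in appendix C):

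**Proposition 2.** *In the saddle model, there is a constant $\bar s<\infty$, depending only on the parameters of (1)–(3), such that no equilibrium exists when $sE|\eta|>\bar s$.*

The mechanism is that of Mendes (2011). We record the result because it holds for any persistence and all equilibria, and because it shows that the restriction to small shocks in the next proposition is needed.

### 4.3. Saddle Model with Small Shocks

Suppose that the shock falls to $\varepsilon=-u$, with $u$ large. It returns to normal in about $T=\ln u/\ln(1/\rho)$ periods. Meanwhile the ZLB binds, and each period multiplies the slump by $\Lambda$. This is the collapse that Michaillat and Saez describe for long ZLB episodes. But here the duration is only logarithmic in $u$, so the amplification $\Lambda^T$ is a power of $u$. Adding up the effects of the shock along the way gives a slump of order

$$G(u)=\begin{cases}u&\text{if }\Lambda\rho<1,\\ u\ln(1+u)&\text{if }\Lambda\rho=1,\\ u^a,\quad a=\ln\Lambda/\ln(1/\rho),&\text{if }\Lambda\rho>1.\end{cases}$$

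People can form expectations only if this slump has a finite mean.

To show that a finite mean is also enough, we measure output and inflation in units $h(u_t)$, where $u_t=-\varepsilon_t$ and $h$ grows like $G$. In these units, expectations are multiplied by the discount factor $E_th(u_{t+1})/h(u_t)$. We construct $h$ so that this factor is below $1/\Lambda$ after deep shocks, which offsets the saddle. In normal times the Taylor rule already makes the system a source. When $s$ is small, the economy rarely leaves normal times, and the two regions can be joined.

The next proposition is our main result (proof in appendix D):

**Proposition 3.** *Consider the saddle model with the shock (4).*

- *If $EG(\eta^-)<\infty$, there is $s_0>0$ such that a Markov equilibrium exists for every $s\le s_0$ and every $\varepsilon_0$.*
- *If $EG(\eta^-)=\infty$, no equilibrium exists for any $s>0$ or any $\varepsilon_0$.*

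*Moreover, $G$ is the exact order of the slump. There are constants $c,C>0$ such that, when $u_t$ is large, $|z_t|\ge cG(u_t)$ in every equilibrium and $|z_t|\le CG(u_t)$ in the equilibrium that we construct.*

In particular, the standard model has an equilibrium under Gaussian shocks of small variance, for every $\rho<1$ and every $\phi>1$. Bounded support is not needed. Nor is variance the right test: when $a>2$, some shocks of arbitrarily small variance rule out equilibrium, and when $a<2$, some shocks of infinite variance allow it.

The proposition is consistent with the formal results of Ascari and Mavroeidis (2022). Their results for finite chains say that some shock values are too large, as in proposition 2. Their example with continuous shocks has flexible prices, and it can lack a solution within a single period, which lemma 1 excludes here. What fails is the extrapolation from those cases to all unbounded shocks.

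The proposition also contrasts with the two-state model, where a deep slump that persists with probability $p$ requires $\Lambda p<1$ (Eggertsson 2011). With autoregressive shocks, crossing $\Lambda\rho=1$ only makes the slump grow faster than the shock.

## 5. Other Models at the ZLB

### 5.1. General Forward-Looking Models

If we give up the exact moment, the weighting argument needs little structure. Consider vectors $Y_t$ and $X_t$ of any dimension, with

$$Y_t=F(E_tY_{t+1},X_t),\qquad X_{t+1}=RX_t+s\eta_{t+1}.\tag{6}$$

The innovations are identically distributed, have mean zero, and are independent of past information. Equilibria are defined as before. We make three assumptions:

1. The map $F$ is globally Lipschitz.
2. Near the origin, where constraints are slack, $F(e,X)=Ae+BX$.
3. The matrices $A$ and $R$ have spectral radius below one.

The condition on $A$ is the usual condition for local determinacy. The solution without constraints is $Y_t=HX_t$, where $H=\sum_{k\ge0}A^kBR^k$. We obtain the following (proof in appendix E):

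**Proposition 4.** *There is $m\ge1$, depending only on $F$ and $R$, such that (6) has a Markov equilibrium $Y_t=f(X_t)$ whenever $E|\eta|^m<\infty$ and $s$ is small enough. With Gaussian innovations, $|f(X)-HX|\le Ce^{-c/s^2}$ on a neighborhood of the origin, where the neighborhood and $c,C>0$ do not depend on $s$.*

The proposition allows several constraints and correlated shocks. It covers the three-equation model with cost-push shocks, policy shocks, and a response to output.

It also covers the equilibrium conditions of optimal policy under discretion, for which Armenter (2018) and Ascari and Mavroeidis (2022) find nonexistence. With a weight $\lambda\ge0$ on output and a cost-push shock $v$, these conditions are $\pi=\beta e_\pi+\kappa x+v$ and

$$x=\min\left\{\alpha e_x+\sigma\nu e_\pi+\sigma\mu+\varepsilon,\;-\frac{\kappa(\beta e_\pi+v)}{\lambda+\kappa^2}\right\}.$$

The second term applies near the origin, and the eigenvalues of $A$ are $0$ and $\beta\lambda/(\lambda+\kappa^2)<1$.

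### 5.2. Inflation Indexation

Proposition 4 has no counterpart of equal generality for models with lags. Take $\alpha=\nu=1$, and replace (2) by

$$\pi_t-\gamma\pi_{t-1}=\beta(E_t\pi_{t+1}-\gamma\pi_t)+\kappa x_t,\tag{7}$$

where $\gamma\in(0,1)$. Lower inflation now reduces both past and future demand. When this feedback is strong, the system at the ZLB has complex roots, and a deep enough shock admits no response at all (proof in appendix F):

**Proposition 5.** *Suppose that*

$$\sigma\kappa>\max_{\gamma\le y\le1}\frac{(1-y)(1-\beta y)(y-\gamma)}{y^2}.\tag{8}$$

*The model formed by (1), (3), (4), and (7) is locally determinate for every $\phi>1$. Yet if $\eta$ is unbounded below, it has no equilibrium, for any $s>0$ and any $\rho\in[0,1)$.*

Complex roots cause the reversals that Carlstrom, Fuerst, and Paustian (2015) find under an interest-rate peg, and that Ma, Roulleau-Pasdeloup, and Zheng (2026) study further. Those papers impose the peg. Holden (2023) gives conditions for existence under perfect foresight when the bound is endogenous. Proposition 5 shows that in the stochastic model, the same roots exclude every equilibrium under Gaussian shocks. For this model, Ascari and Mavroeidis are right that the support must be restricted.

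## 6. Quantitative Assessment of the Moment Condition

The table reports the moment required by proposition 3, $\max(1,a)$, in the standard model with $\beta=0.99$.

| $\sigma\kappa$ | $\Lambda$ | $\rho=0.8$ | $\rho=0.9$ | $\rho=0.95$ | $\rho=0.98$ |
|---|---|---|---|---|---|
| 0.02 | 1.147 | 1 | 1.3 | 2.7 | 6.8 |
| 0.10 | 1.364 | 1.4 | 2.9 | 6.1 | 15.4 |

With Student-$t$ innovations, an equilibrium exists at small scales if and only if the degrees of freedom exceed $\max(1,a)$. The condition can fail at ordinary parameter values. With $\sigma\kappa=0.1$ and $\rho=0.95$, five degrees of freedom rule out equilibrium.

Michaillat and Saez's estimates correspond to $\beta\approx0.892$, $\alpha=\nu\approx0.896$, and $\sigma\kappa=0.004$. They give $\Lambda\approx0.95$, so proposition 1 applies, and Student-$t$ shocks of any scale need only a finite mean.

Condition (8) is also easy to meet. With $\beta=0.99$ and $\gamma=0.6$, its right-hand side is about $0.019$, below both values of $\sigma\kappa$ in the table.

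## 7. Conclusion

Existence in the three-equation model depends on whether something discounts the dynamics at the ZLB. If preferences make the system a source, shocks of any scale are admissible. If the system is a saddle, mean reversion can do the same work, provided that shocks are small and one explicit moment is finite.

Several questions remain. We do not claim uniqueness, and the standard model is known to have other equilibria (Benhabib, Schmitt-Grohé, and Uribe 2001). We do not locate the largest admissible scale, so we cannot certify that a particular calibrated variance is small enough. Our models are piecewise linear, and for models with lags we prove only nonexistence.

## Appendix A. Proofs of lemmas 1 and 2

Throughout the appendices, $P$ is the one-step conditional expectation operator of the exogenous state. We write $\Phi f=F(Pf,\varepsilon)$. A fixed point of $\Phi$ with bounded first moments is a Markov equilibrium.

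**Lemma 1.** For a given $i$, equations (1) and (2) give $z=A_0e+b_0(\varepsilon-\sigma i)$, and both components decrease strictly with $i$. So $i=\phi\pi$ has a unique solution $i^*$, and (3) has the unique solution $\max(-\mu,i^*)$. This gives the formula for $F$.

For $\psi\in[0,\phi]$, averaging the two lower bounds in (3) gives

$$i\ge\frac\psi\phi\,\phi\pi-\Big(1-\frac\psi\phi\Big)\mu\ge\psi\pi-\mu.\tag{9}$$

Thus $j=i-\psi\pi\ge-\mu$, which yields (5).

The trace of $A_\psi$ is positive, its determinant is $\alpha\beta/(1+\sigma\kappa\psi)\in(0,1)$, and

$$\det(I-A_\psi)=\frac{(1-\alpha)(1-\beta)+\sigma\kappa(\psi-\nu)}{1+\sigma\kappa\psi}.$$

This is positive when $\psi>\nu$, so both eigenvalues then lie inside the unit circle. Both $\phi$ and $\tau$ exceed $\nu$. Finally, $A_\tau\ge0$ because $\beta\tau\le\nu$. ∎

**Lemma 2.** By construction,

$$U(\varepsilon)=A_\tau U(\rho\varepsilon)+b_\tau(\varepsilon+\sigma\mu).\tag{10}$$

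With (5), this gives $z_t-U(\varepsilon_t)\le A_\tau E_t[z_{t+1}-U(\varepsilon_{t+1})]$. Since $A_\tau\ge0$, we can iterate, and the right-hand side tends to zero in $L^1$.

Direct substitution gives

$$\ell=\frac{(1-\beta\rho,\ \kappa)'}{(1-\alpha\rho)(1-\beta\rho)+\sigma\kappa(\phi-\nu\rho)}.$$

The same formula with $\tau$ in place of $\phi$ gives $\zeta$. Hence $0<\ell\le\zeta$. ∎

## Appendix B. Proof of proposition 1

**Bounds.** Let $\Lambda<1$, and define the following functions of the state:

$$\bar f=\sum_{k\ge0}A_0^kb_0\,P^k(|\varepsilon|+\sigma\mu),\qquad\underline f=-\sum_{k\ge0}A_0^kb_0\,P^k(|\varepsilon|+\sigma\phi\bar f_\pi).$$

Let $V=1+|\bar f|+|\underline f|$. Since $\Lambda<1$ and $\sup_kP^k|\varepsilon|<\infty$, we have $\sup_tP^tV<\infty$ at every state.

Let $\mathcal C$ be the set of Borel functions with $\underline f\le f\le\bar f$. For $f\in\mathcal C$, inequality (5) with $\psi=0$ gives $\Phi f\le\bar f$. The associated interest rate is therefore at most $\phi\bar f_\pi$. Hence

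$$\Phi f\ge A_0P\underline f-b_0(|\varepsilon|+\sigma\phi\bar f_\pi)=\underline f,$$

and $\Phi$ maps $\mathcal C$ into itself.

**Fixed point.** We use a compactness argument familiar from stochastic games (Nowak and Raghavan 1992). Let $\xi$ be the dominating probability measure, and identify $f$ with $f/V\in L^2(\xi)$. The function $Pf$ depends only on this equivalence class. The set $\mathcal C$ is convex, weakly compact, and weakly metrizable.

Suppose that $f_n/V\to f/V$ weakly. These functions are uniformly bounded, so they also converge against every element of $L^1(\xi)$. One such element is $V$ times the transition density from a given state. Hence $Pf_n\to Pf$ at every state, and $\Phi f_n/V\to\Phi f/V$ pointwise and in $L^2(\xi)$.

By the Schauder–Tychonoff theorem, some $f\in\mathcal C$ equals $\Phi f$ almost everywhere. Then $P\Phi f=Pf$, so $\Phi f$ is a fixed point at every state. Its first moments are bounded because $\sup_tP^tV<\infty$.

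**Converse.** Let $\Lambda\ge1$, and let the shock be a constant $\varepsilon<-\sigma\mu$. In an equilibrium, the averages $T^{-1}\sum_{t<T}Ez_t$ have a limit point $\bar z$. Inequality (5) with $\psi=\tau$ gives $\bar z\le(I-A_\tau)^{-1}b_\tau(\varepsilon+\sigma\mu)<0$. With $\psi=0$, it gives $(1-\Lambda)w'\bar z\le w'b_0(\varepsilon+\sigma\mu)<0$. But $(1-\Lambda)w'\bar z\ge0$, a contradiction. ∎

## Appendix C. Proof of proposition 2

Take an equilibrium. For a process $y_t$, write $\langle y\rangle$ for the limit of $T^{-1}\sum_{t<T}Ey_t$, along a subsequence on which all the averages below converge. Since $\langle\varepsilon\rangle=0$, equations (1) and (2) give

$$\langle i\rangle=\delta\langle\pi\rangle,\qquad\delta=\nu-\frac{(1-\alpha)(1-\beta)}{\sigma\kappa}.$$

In the saddle model, $0<\delta\le1<\phi$. Together with $i_t\ge\phi\pi_t$ and $i_t\ge-\mu$, this implies $-\mu\le\langle i\rangle\le0$.

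Since $|i_t|\le i_t+2\mu$, we get $\langle|i|\rangle\le2\mu$. Since $|\pi_t|\le2|i_t|/\phi-\pi_t$, we get $\langle|\pi|\rangle\le4\mu/\phi+\mu/\delta$. Equation (2) then bounds $\langle|x|\rangle$, and (1) gives $\langle|\varepsilon|\rangle\le\bar s$ for a constant $\bar s$ that depends only on the parameters of (1)–(3).

By Jensen's inequality, $E|\varepsilon_t|\ge sE|\eta|-\rho^t|\varepsilon_0|$ for $t\ge1$. Hence $sE|\eta|\le\bar s$. ∎

## Appendix D. Proof of proposition 3

### D.1. Necessity

Take an equilibrium. Inequality (5) with $\psi=0$ gives

$$w'z_t\le\Lambda E_tw'z_{t+1}+w'b_0(\varepsilon_t+\sigma\mu).$$

We iterate $T$ times and bound $z_{t+T}$ by lemma 2. Almost surely on $\{u_t>0\}$, for all integers $T\ge0$,

$$w'z_t\le-c_1u_t\sum_{k=0}^T(\Lambda\rho)^k+C_1\Lambda^T,\tag{11}$$

where $c_1=\min(w'b_0,w'\zeta)$ and $C_1=\sigma\mu w'b_0/(\Lambda-1)+w'\omega$.

If $\Lambda\rho<1$, take $T=0$. Otherwise, for large $u_t$, take the largest $T$ with $c_1\rho^Tu_t\ge2C_1$. Then $T=\ln u_t/\ln(1/\rho)+O(1)$, and (11) gives

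$$w'z_t\le-\frac{c_1}2u_t\sum_{k=0}^T(\Lambda\rho)^k.$$

When $\Lambda\rho=1$, the sum is $T+1$. When $\Lambda\rho>1$, its last term alone gives $w'z_t\le-C_1\Lambda^T$. In all three cases, $w'z_t\le-cG(u_t)$ for large $u_t$.

Since $z_1$ is integrable, $EG(\varepsilon_1^-)<\infty$. Now $s\eta_1^-\le\varepsilon_1^-+|\varepsilon_0|$, and $G$ is increasing with $G(2u)/G(u)$ bounded. Hence $EG(\eta^-)<\infty$.

### D.2. The weight

From now on, assume $EG(\eta^-)<\infty$. Write $u^+=\max(u,0)$.

**Lemma 3.** *There is a nondecreasing function $h:\mathbb R\to[1,\infty)$ with $h(u)\le C[1+G(u^+)]$, and there are $c_2,L_0>0$, such that*

$$\Lambda Eh(\rho u+\eta^-)\le h(u)-c_2u\quad\text{for all }u\ge L_0.\tag{12}$$

*Proof.* If $\Lambda\rho<1$, take $h(u)=1+u^+$.

If $\Lambda\rho=1$, take $h(u)=(3+u^+)\ln(3+u^+)$. For $y\ge0$, convexity gives

$$h(y+\eta^-)-h(y)\le\eta^-[1+\ln(3+y)+\ln(1+\eta^-)].$$

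Hence $\Lambda Eh(\rho u+\eta^-)\le\Lambda h(\rho u)+O(\ln u)=h(u)+u\ln\rho+O(\ln u)$, and $\ln\rho<0$.

If $\Lambda\rho>1$, then $a>1$ and $\Lambda\rho^a=1$. Let $a'=\max(1,a-1/2)$, so that $a-1<a'<a$ and $\Lambda\rho^{a'}>1$. Take $h(u)=1$ for $u\le1$, and $h(u)=1+u^a-u^{a'}$ for $u>1$. For $\rho u\ge1$, Minkowski's inequality gives

$$\Lambda Eh(\rho u+\eta^-)\le\Lambda\left[1+(\rho u+\|\eta^-\|_{L^a})^a-(\rho u)^{a'}\right]=h(u)-(\Lambda\rho^{a'}-1)u^{a'}+O(u^{a-1}).$$

Since $a'\ge1$ and $a'>a-1$, inequality (12) follows. ∎

### D.3. Norms and regions

We regard functions of $\varepsilon$ as functions of $u=-\varepsilon$ when convenient. None of the constants chosen in this subsection depends on $s$.

Let $\|z\|_0=w_x|z_x|+w_\pi|z_\pi|$, so that $\|A_0z\|_0\le\Lambda\|z\|_0$. By lemma 1, there is a norm $\|\cdot\|_1$ with $\|A_\phi z\|_1\le\theta\|z\|_1$ for some $\theta\in(0,1)$. We scale it so that $\|z\|_0\le\|z\|_1\le C_2\|z\|_0$.

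We divide the states into three regions.

- **Normal region, $u\le l$.** Since $0<\ell\le\zeta$ and $\omega>0$, we can choose $l,d>0$ so small that two properties hold for all $u\le l$. First, $\ell\varepsilon\le U(\varepsilon)$. Second, the ZLB is slack whenever $\|e-\rho\ell\varepsilon\|_1\le2d$, so that $F(e,\varepsilon)=\ell\varepsilon+A_\phi(e-\rho\ell\varepsilon)$.
- **Deep region, $u>L$.** We choose $L>\max(l,L_0)$ so that $\phi U_\pi(\varepsilon)<-\mu$ for all $u>L$.
- **Intermediate region, $l<u\le L$.**

Let $f_0(\varepsilon)=\min\{\ell\varepsilon,U(\varepsilon)\}$, which equals $\ell\varepsilon$ in the normal region. Choose $\Gamma\ge1$ to be a Lipschitz constant of $F$ in $e$ for $\|\cdot\|_1$. Take it large enough that, for $u>l$, each of the vectors

$$F(\rho\ell\varepsilon,\varepsilon)-\ell\varepsilon,\qquad\rho A_0\ell\varepsilon+b_0(\varepsilon+\sigma\mu)-\ell\varepsilon,\qquad f_0(\varepsilon)-\ell\varepsilon\tag{13}$$

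has $\|\cdot\|_1$-norm at most $\Gamma u$. This is possible because each is $O(1+u)$.

For a vector function $f$, let $N(f)$ be $\|f\|_0$ in the deep region and $\|f\|_1$ elsewhere. Let $J$ equal $C_2$ in the deep region and $1$ elsewhere. Then $\|f\|_0\le N(f)$ and $\|f\|_1\le JN(f)$.

Let $r=(1+\rho)/2$, and choose $m\ge1$ with $\Gamma r^m\le1/2$. Set $K=2\Gamma(L+2d)$ and $K'=\max\{K(L/l)^m,\Gamma/c_2\}$. The table defines two positive functions, $W$ and $g$, and a positive linear operator $Q$ acting on nonnegative functions $v$.

| Region | $W(u)$ | $g(u)$ | $Qv$ |
|---|---|---|---|
| Normal | $d$ | $(1-\theta)d/2$ | $\theta P(Jv)$ |
| Intermediate | $K(u/l)^m$ | $\Gamma u$ | $\Gamma P(Jv)$ |
| Deep | $K'h(u)$ | $\Gamma u$ | $\Lambda Pv$ |

Both $W$ and $JW$ are nondecreasing, and $W\le K'h$ everywhere.

### D.4. The discounting inequality

We claim that, for all small $s\le1$,

$$g+QW\le W\ \text{ everywhere},\qquad P(JW)\le2d\ \text{ in the normal region}.\tag{14}$$

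Next period's state is $u'=\rho u-s\eta\le\rho u+s\eta^-$.

**Normal region.** Here $P(JW)\le E[(JW)(\rho l+s\eta^-)]$, which tends to $d$ as $s\to0$ by dominated convergence. For small $s$, we thus have $P(JW)\le2d$ and $\theta P(JW)\le(1+\theta)d/2=W-g$.

**Intermediate region.** On the event $s\eta^-\le(r-\rho)l$, we have $u'\le ru<L$, so $(JW)(u')\le d+r^mW(u)$. The complementary event contributes at most

$$E\left[(JW)(L+\eta^-);\ s\eta^->(r-\rho)l\right],$$

which is below $d$ for small $s$. Hence

$$g+QW\le\Gamma L+2\Gamma d+\Gamma r^mW\le K/2+W/2\le W.$$

**Deep region.** By (12),

$$g+QW\le\Gamma u+K'\Lambda Eh(\rho u+\eta^-)\le\Gamma u+K'[h(u)-c_2u]\le W.$$

This proves (14). Iterating its first inequality gives

$$\sum_{n\ge0}Q^ng\le W.\tag{15}$$

### D.5. Construction of the equilibrium

Let $\mathcal K$ be the set of Borel functions $f$ with $f\le U$ and $N(f-\ell\varepsilon)\le W$. Take $f\in\mathcal K$. Since $Pf\le U(\rho\varepsilon)$, relations (5) and (10) give $\Phi f\le U$.

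We therefore know the regime in two of the regions. In the deep region, $\Phi f\le U$ forces the ZLB to bind, so $\Phi f=A_0Pf+b_0(\varepsilon+\sigma\mu)$. In the normal region, $\|Pf-\rho\ell\varepsilon\|_1\le P(JW)\le2d$, so the ZLB is slack. In the intermediate region, we use the Lipschitz bound. With (13), we obtain for all $f,\tilde f\in\mathcal K$

$$N(\Phi f-\Phi\tilde f)\le QN(f-\tilde f),\qquad N(\Phi f-\ell\varepsilon)\le QN(f-\ell\varepsilon)+g.\tag{16}$$

By (14) and (16), $\Phi$ maps $\mathcal K$ into itself.

By (13), $N(f_0-\ell\varepsilon)\le g\le W$, so $f_0\in\mathcal K$. Define $f_{n+1}=\Phi f_n$. Then (16) gives $N(f_1-f_0)\le Qg+2g$, and with (15),

$$\sum_{n\ge0}N(f_{n+1}-f_n)\le\sum_{n\ge0}Q^n(Qg+2g)\le3W.$$

So $f_n$ converges pointwise to some $f\in\mathcal K$. By dominated convergence, $Pf_n\to Pf$, and hence $f=\Phi f$.

It remains to bound the first moments. We have $|f(\varepsilon)|\le C[|\varepsilon|+h(u)]$, which also gives the upper bound on the slump. By (12) and the monotonicity of $h$,

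$$Eh(u_{t+1})\le\Lambda^{-1}Eh(u_t)+Eh(\rho L+\eta^-).$$

Since $\Lambda>1$, we get $\sup_tEh(u_t)<\infty$. Also $\sup_tE|\varepsilon_t|<\infty$. Thus $z_t=f(\varepsilon_t)$ is an equilibrium for every $\varepsilon_0$. ∎

## Appendix E. Proof of proposition 4

Choose norms in which $\|A\|\le\theta$ and $\|R\|\le\rho$, with $\theta,\rho\in(0,1)$. Write $u=|X|$. Note that $H=AHR+B$ and $P(HX)=HRX$.

Choose $l,d>0$ so that $F(e,X)=Ae+BX$ whenever $u\le l$ and $|e-HRX|\le2d$. Let $\Gamma\ge1$ be a Lipschitz constant of $F$ in $e$, large enough that $|F(HRX,X)-HX|\le\Gamma u$ for all $X$. Let $r=(1+\rho)/2$, choose $m\ge1$ with $\Gamma r^m\le1/4$, and set $K=4\Gamma(d+l)$. Define $W=d$ for $u\le l$, and $W=K(u/l)^m$ for $u>l$.

For $u\le l$, we have $PW\le d+t(s)$, where

$$t(s)=Kl^{-m}E\left[(\rho l+s|\eta|)^m;\ s|\eta|>(1-\rho)l\right].$$

Since $t(s)\to0$, small $s$ gives $PW\le2d$ and $\theta PW\le(1+\theta)W/2$.

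For $u>l$ and $s\|\eta\|_{L^m}\le(r-\rho)l$, Minkowski's inequality gives $PW\le d+r^mW$. Hence

$$\Gamma PW+\Gamma u\le\Gamma(d+l)(u/l)^m+W/4=W/2.$$

These inequalities show that $f\mapsto F(Pf,X)$ maps the set of Borel functions with $|f-HX|\le W$ into itself. They also show that it contracts the distance $\sup|f-\tilde f|/W$ by the factor $(1+\theta)/2$. Banach's theorem gives a fixed point $f$. It is an equilibrium because $\sup_tE|X_t|^m<\infty$.

Finally, let $D=\sup_{u\le l}|f-HX|$, which is at most $d$. For $u\le l$ we have $f-HX=AP(f-HX)$, so $D\le\theta[D+t(s)]$. With Gaussian innovations, the Cauchy–Schwarz inequality gives $t(s)\le Ce^{-c/s^2}$. ∎

## Appendix F. Proof of proposition 5

### F.1. Characteristic roots

Define the cubic

$$q_\psi(y)=(1-y)(1-\beta y)(y-\gamma)+\sigma\kappa y(\psi-y).$$

**Rules close to $\psi=1$.** We have $q_1(y)=(1-y)[(1-\beta y)(y-\gamma)+\sigma\kappa y]$. The bracket is negative at $0$, positive at $1$, and negative for large $y$. So $q_1$ has three simple roots: one in $(0,1)$, one at $1$, and one above $1$. For $\psi$ slightly above $1$, the roots remain real and $q_\psi(1)>0$. They therefore satisfy $0<y_1<1<y_2<y_3$. We fix such a $\psi\le\phi$.

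**Local determinacy.** On the unit circle,

$$q_\phi(y)/y=(1-y)\left[(1-\beta y)(1-\gamma/y)+\sigma\kappa\right]+\sigma\kappa(\phi-1).$$

For $y\ne1$, both factors of the product have positive real part, so the product is not a negative real number. At $y=1$, it is zero. Thus no root crosses the unit circle as $\phi$ varies above $1$. There is always exactly one root inside, for the one predetermined variable.

**The ZLB.** Under (8), $q_0<0$ on $(-\infty,1/\beta]$. Beyond $1/\beta$, the function $q_0(y)/y^2$ has a positive derivative and tends to infinity. So $q_0$ has a single real root $y_0>1$, which is simple. We can write

$$q_0(y)=-\beta y_0(1-y/y_0)(y^2-2ry\cos\vartheta+r^2),$$

with $r>0$ and $\sin\vartheta>0$.

### F.2. Two inequalities

Suppose that an equilibrium exists. Let $p_k=E_1\pi_{1+k}$ for $k\ge-1$, so that $p_{-1}=\pi_0$. Let $S$ be the forward shift in $k$. We eliminate output from (1) and (7) and apply (9). For all $\psi'\in[0,\phi]$ and $k\ge0$,

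$$q_{\psi'}(S)\,p_{k-1}\le\kappa(\rho^k\varepsilon_1+\sigma\mu).\tag{17}$$

Since $\sup_kE|p_k|<\infty$, we have $y^{-k}p_k\to0$ almost surely for each $y>1$. We may therefore solve a factor $1-S/y$ forward, which preserves inequalities. We work on the event $u=-\varepsilon_1\ge0$. Below, $c$ and $C$ are positive constants that depend only on the parameters.

First take $\psi'=\psi$. Since $q_\psi(y)=\beta y_2y_3(y-y_1)(1-y/y_2)(1-y/y_3)$, solving forward twice gives $p_k-y_1p_{k-1}\le C$. Hence

$$p_k\le C+|\pi_0|\quad\text{for all }k\ge-1.\tag{18}$$

Next take $\psi'=0$, and let $\Delta_k=p_{k+1}-2r\cos\vartheta\,p_k+r^2p_{k-1}$. Solving forward once gives

$$\Delta_0\ge cu-C,\qquad\Delta_k\ge-C\quad\text{for all }k\ge1.\tag{19}$$

### F.3. Contradiction

We combine these bounds by a discrete Sturm comparison. Let $t_k=r^{-k}\sin((k+1)\vartheta)$, and let $n\ge0$ be the smallest integer with $t_{n+1}\le0$. Then $t_0,\dots,t_n$ are positive. Since $t_{-1}=0$ and $t_{k-1}-2r\cos\vartheta\,t_k+r^2t_{k+1}=0$, the interior terms cancel in the sum

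$$\sum_{k=0}^nt_k\Delta_k=r^2t_0\,p_{-1}-r^2t_{n+1}\,p_n+t_n\,p_{n+1}.$$

The three coefficients on the right are nonnegative, so (18) bounds the sum above by $C(1+|\pi_0|)$. By (19), the sum is at least $cu-C$. Therefore $\varepsilon_1^-\le C(1+|\pi_0|)$ almost surely.

But $\eta_1$ is independent of $\pi_0$ and unbounded below, so this inequality fails with positive probability. ∎
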